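\documentclass[10pt]{amsart}
\usepackage[a4paper,left=2.3cm,right=2.3cm,bottom=2.3cm,top=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theoreme}{Theorem}[section]
\newtheorem{lemme}[theoreme]{Lemma}
\newtheorem{proposition}[theoreme]{Proposition}
\newtheorem{remarque}[theoreme]{Remark}
\newtheorem{corollaire}[theoreme]{Corollary}
\newcommand{\D}{\mathcal D}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathfrak M}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\eps}{\varepsilon}

\title{Zero-cycles and retract rationality of the Abel--Jacobi fibers of cubic threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $X$ be a smooth complex cubic threefold. The moduli spaces of stable objects of primitive class in its Kuznetsov component map to its intermediate Jacobian, and Li, Lin, Pertusi and Zhao have shown that the general fibers are Fano varieties. We prove that, when the moduli space has dimension $\geq 23$, these Fano varieties are unirational, and that they are retract rational if and only if $X$ has a decomposition of the diagonal, that is, if and only if the minimal class of the intermediate Jacobian is algebraic. For these varieties, the obstruction to retract rationality given by $0$-cycles is thus the only one. The main step is a lifting theorem: a general family of stable objects of large class extends from a subvariety to a Zariski open subset of the ambient variety as soon as its class in $K_0$ extends.
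\end{abstract}
\maketitle

\section*{Introduction}
Let $X\subset\mathbb P^4_{\C}$ be a smooth cubic threefold and $(J,\Theta)$ its intermediate Jacobian. The variety $X$ is irrational and has a unirational parametrization of degree $2$ (\cite{CG}). The groups of $0$-cycles of degree $0$ of $X$ over extensions of $\C$ are therefore killed by $2$, and only integral methods can see them. This is the motivation of the inversion formulas of Mboro (\cite{Mboro}).

We say that a variety $V$ is a \emph{retract} of $W$ if there are rational maps $V\dashrightarrow W\dashrightarrow V$ whose composition is defined and is the identity, and that $V$ is \emph{retract rational} if it is a retract of a projective space. A smooth projective retract rational variety $V$ has a decomposition of the diagonal; equivalently, $\CH_0(V_L)=\mathbb Z$ for every field $L\supset\C$ (\cite{CTP}). The converse is false, already for surfaces (\cite{Voisin}). Voisin proved in \cite{Voisin} that $X$ has a decomposition of the diagonal if and only if the minimal class $\Theta^4/4!$ is algebraic, and that this holds along a non-empty countable union of subvarieties of codimension $\leq3$ of the moduli space. Engel, de Gaay Fortman and Schreieder (\cite{EGFS}) proved that it fails for very general $X$. On the other hand, Tschinkel and Zhang (\cite{TZ}) found special cubic threefolds which are stably rational.

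The purpose of this paper is to go from cycles back to rational maps: we use a decomposition of the diagonal of $X$ to construct retractions. The varieties to which this applies are the analogues for $X$ of the moduli spaces of vector bundles with fixed determinant on a curve. Let
$$\D=\{E\in D^b(X),\ \Ext^*(\mathcal O_X,E)=\Ext^*(\mathcal O_X(1),E)=0\}$$
be the Kuznetsov component of $X$. For a nonzero numerical class $v$, let $M(v)$ be the moduli space of Bridgeland stable objects of $\D$ of class $v$. It is smooth of dimension $1-\chi(v,v)$. After the choice of a base point, the second Chern class defines an Abel--Jacobi map
$$\Phi:M(v)\rightarrow \CH^2(X)_{hom}=J,$$
whose fiber over $c$ we denote $M(v,c)$. The following is known.

\begin{theoreme}\label{thm_llpz}\textit{(Li, Lin, Pertusi, Zhao, \cite[Theorem 1.4]{LLPZ}).} Let $v$ be primitive.\\
\indent (i) $M(v)$ is irreducible and projective. If $\dim M(v)>5$, then $\Phi$ is surjective and its general fiber is a smooth connected Fano variety.\\
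\indent (ii) If $w$ is also primitive and $\dim M(v),\dim M(w)\geq23$, then $M(v,c)$ and $M(w,c')$ are stably birational for general $c,c'\in J$.
\end{theoreme}

For curves, the corresponding fibers are rational (\cite{KS}). For cubic threefolds, even their unirationality is left open in \cite{LLPZ}. Our first result settles it in the range of Theorem \ref{thm_llpz} (ii).

\begin{theoreme}\label{thm_unirat} Let $X$ be any smooth cubic threefold, $v$ a primitive class with $\dim M(v)\geq 23$, and $c\in J$ a general point. Then $M(v,c)$ is unirational. More precisely, it is a retract of $\mathrm{Sym}^mX\times\mathbb P^n$ for some $m,n$.\\
\indent If $v$ is any class with $\dim M(v)$ large enough, every component of a general fiber of $\Phi$ is unirational.
\end{theoreme}

The last assertion covers the moduli spaces of Ulrich bundles of large rank on $X$ (see \cite{FP}). Our main result is the following criterion.

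\begin{theoreme}\label{thm_main} Let $X$ be a smooth cubic threefold, $v$ a primitive class with $\dim M(v)\geq 23$, and $c\in J$ a general point. The following are equivalent:\\
\indent (i) the class $\Theta^4/4!$ is algebraic on $J$;\\
\indent (ii) $X$ has a decomposition of the diagonal;\\
\indent (iii) $M(v,c)$ is retract rational;\\
\indent (iv) $M(v,c)$ has a decomposition of the diagonal.
\end{theoreme}

The equivalence of (i) and (ii) is Voisin's theorem. The essential new implication is (ii)$\Rightarrow$(iii). Together with \cite{EGFS} and \cite{Voisin}, the theorem gives:

\begin{corollaire} For $X$ very general, the Fano varieties $M(v,c)$ of Theorem \ref{thm_main} are unirational and not retract rational, hence not stably rational. They are all retract rational when $X$ belongs to a non-empty countable union of subvarieties of codimension $\leq 3$ of the moduli space of cubic threefolds.
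\end{corollaire}

Since Saltman (\cite{Saltman}), retract rationality is known to be a lifting property for points with values in local rings. We show that for general stable objects of large class, the only obstruction to lifting lies in $K_0$.

\begin{theoreme}\label{thm_lift} Let $v$ be a class with $\dim M(v)$ large enough. There is a dense open subset $J_v\subset J$ with the following property. Let $Y$ be a variety, $T\subset Y$ an irreducible locally closed subvariety, and $E$ a family of stable objects of class $v$ parametrized by $T$. Assume that:\\
\indent (a) $T$ dominates an irreducible component of $M(v,c)$, for some $c\in J_v$;\\
\indent (b) the class of $E$ in $K_0(X_{\C(T)})$ is the restriction of the class of a perfect complex on $X\times Y$.\\
Then, after shrinking $T$, the family $E$ extends to a family of stable objects parametrized by a Zariski open neighborhood of $T$ in $Y$.
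\end{theoreme}

In the first section, we show that a general object of large class behaves, with respect to any bounded family, as if $\D$ had homological dimension $1$. The argument is modelled on those of Schofield and Crawley-Boevey (\cite{Schofield}, \cite{CB}) for general representations of quivers. The second section contains the proof of Theorem \ref{thm_lift}. Starting from Thomason's theorem on dense subcategories (\cite{Thomason}), we first lift $E\oplus B$ for some constant object $B$. We then cancel $B$ by means of Hecke correspondences, a tool used in \cite{KS} for curves and in \cite{LLPZ} for $\D$. In the last section we deduce Theorems \ref{thm_unirat} and \ref{thm_main}.

\begin{remarque}{\rm We do not prove that $X$ itself is retract rational when it has a decomposition of the diagonal. The general fiber of $\Phi$ is birational to $X$ when $\dim M(v)=8$ (\cite{IM}, \cite{LLPZ}), but the cancellation of $B$ needs a larger class. It is asked in \cite[Question 5.31]{Pertusi} whether the general fibers are stably birational to $X$. Theorem \ref{thm_main} shows that the existence of a decomposition of the diagonal does not distinguish them from $X$. It also shows that a positive answer would make every cubic threefold with algebraic minimal class retract rational.}
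\end{remarque}

\section{General objects of the Kuznetsov component}
The numerical Grothendieck group of $\D$ has rank $2$. Its Euler form $\chi$ is unimodular and $\chi(v,v)<0$ for $v\neq0$. The Serre functor $S$ of $\D$ satisfies $S^3\simeq[5]$ (\cite{Kuz}). We use the stability condition of \cite{BMMS}, \cite{BLMS}, with central charge $Z$. By \cite{PY}, $S$ acts on it through an element of $\widetilde{\mathrm{GL}}{}_2^+(\mathbb R)$. The cube of this element is the shift by $5$, so it is conjugate to the rotation of angle $5\pi/3$. Moving the stability condition in its orbit, which does not change the stable objects, we may thus assume that \emph{$S$ adds $5/3$ to the phases}.

For $F\in\D$, we call \emph{phases} of $F$ those of its Harder--Narasimhan factors $F_i$. We denote $\phi^-(F)$ and $\phi^+(F)$ the smallest and the largest one, and $m(F)=\sum_i|Z(F_i)|$ the mass. The zero object satisfies by convention all conditions on phases. We write $|v|$ for $|Z(v)|$.

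The form $\chi$ is invariant under the rotation induced by $S$ and satisfies $\chi(v,w)=\chi(w,Sv)$. This determines it up to a scalar. After rescaling $Z$, we have, for $A,B$ semistable of phases $a,b$,
\begin{equation}\label{eq_chi}
\chi(A,B)=\tfrac{2}{\sqrt3}\,|A|\,|B|\,\sin\pi\big(b-a-\tfrac13\big).
\end{equation}
In particular $|v|^2=-\chi(v,v)$, so nonzero objects have mass $\geq1$. Serre duality also gives
\begin{equation}\label{eq_phase}
\Ext^i(A,B)=0\quad\text{unless}\quad 0\leq b+i-a\leq\tfrac53 .
\end{equation}

We always consider a nonzero class $v$ together with a choice of its phase, and denote $\M(v)$ the stack of semistable objects of that class and phase. By \cite{BLMNPS}, $\M(v)$ is of finite type, $\phi^\pm$ are constructible in families, and stability and the conditions $\phi^->a$, $\phi^+<b$ are open. By \cite[Theorem 1.1 and the comment following Theorem 1.4]{LLPZ}, the good moduli space of $\M(v)$ is non-empty and irreducible for every $v\neq0$.

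A set of objects is \emph{bounded} if their phases and masses are bounded; equivalently, if they all occur in a family over a scheme of finite type. The cones of the morphisms between members of bounded sets form a bounded set. A property holds \emph{for $B$ large and general} if there is a constant $R$ such that, for each $w$ with $|w|\geq R$, it holds on a dense open substack of $\M(w)$.

The opposite category, with the opposite phases, has the same properties as $\D$. So each statement below has a \emph{mirror} statement, obtained by reversing the arrows and changing the signs of the phases, with the same proof.

\subsection{Generic vanishing}
We start with two consequences of generic smoothness.

\begin{lemme}\label{lem_gs} Let $(B_u)_{u\in U}$ be a family of objects of $\D$ over a smooth variety, with surjective Kodaira--Spencer maps, and let $\mathcal I$ be a bounded set. For general $u$, every morphism $g:B_u\rightarrow I$ with $I\in\mathcal I$ satisfies
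$$g\circ\Ext^1(B_u,B_u)\subset\Ext^1(I,I)\circ g\quad\text{in }\Ext^1(B_u,I).$$
\end{lemme}
\begin{proof} The triples $(u,I,g)$ occur in a family over a scheme of finite type. Stratify it by finitely many smooth varieties $W$, each of which is either smooth over $U$ or does not dominate $U$. Take $u$ outside the images of the strata of the second kind. Any $\xi\in\Ext^1(B_u,B_u)$ then comes from a tangent vector to $W$ at $(u,I,g)$. This vector defines a class $\xi'\in\Ext^1(I,I)$, and since $g$ deforms along it, $g\circ\xi=\xi'\circ g$.
\end{proof}

\begin{lemme}\label{lem_dense} The objects of class $v$ whose phases lie in a given open interval of length $\leq\frac13$ form a smooth stack, in which the stable objects are dense. This stack is therefore irreducible if it is not empty, and so is $\M(v)$.
\end{lemme}
\begin{proof} By (\ref{eq_phase}), only $\Hom$ and $\Ext^1$ can be nonzero between objects with phases in the interval. This gives the smoothness. Suppose that a general member $K$ of some component is not stable. There is a triangle $A\rightarrow K\rightarrow Q$, where $A$ and $Q$ are nonzero and have phases in the interval, hence lie in a bounded set. The map $\Ext^1(K,K)\rightarrow\Ext^1(A,Q)$ is surjective because the groups $\Ext^2$ vanish, and it is zero by Lemma \ref{lem_gs}. This is absurd, as $\chi(A,Q)<0$ by (\ref{eq_chi}).
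\end{proof}

\begin{lemme}\label{lem_bound} Let $\mathcal F$ be a bounded set. There is a constant $D$ such that the following holds for any class $w$ and for $B$ general in $\M(w)$, of phase $b$. Let $F\in\mathcal F$ satisfy $\phi^+(F)\leq b+\frac13+t$, with $|t|\leq\frac13$.\\
\indent (i) If $t<0$ and $|t|\,|B|>D$, then $\Hom(B,F)=0$.\\
\indent (ii) If $t\geq0$, then $\dim\Hom(B,F)\leq D(t|B|+1)$.
\end{lemme}
\begin{proof} Passing to the Harder--Narasimhan factors, we may assume that $F$ is semistable, of phase $a\in[b,b+\frac13+t]$. Let $f:B\rightarrow F$ be nonzero. Its cone $C$ has phases in $[a,b+1]$. Consider the triangle $C''\rightarrow C\rightarrow C'$ with $\phi^-(C'')>b+\frac23\geq\phi^+(C')$, and let $I$ be the fiber of $F\rightarrow C'$. Then $f$ factors through $I$, and we have triangles
$$B\stackrel{g}{\rightarrow} I\rightarrow C'',\qquad C'[-1]\rightarrow I\rightarrow F.$$
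So $I$ is nonzero and has phases in $[b,a]$. Both $I$ and $C'$ have phases in $[b,b+\frac23]$, and $Z(I)+Z(C')=Z(F)$. Projecting on the direction of phase $b+\frac13$, we get $m(I)\leq2|F|$. Hence $I$ lies in a bounded set which depends only on $\mathcal F$.

By (\ref{eq_phase}), $\Ext^1(B,C'')=0$, so that $g\circ\Ext^1(B,B)=\Ext^1(B,I)$. Lemma \ref{lem_gs} yields $\dim\Ext^1(B,I)\leq\dim\Ext^1(I,I)\leq D_1$, for a constant $D_1$ depending only on $\mathcal F$. As $\Ext^i(B,I)=0$ for $i\neq0,1$, formula (\ref{eq_chi}) gives
\begin{equation}\label{eq_homI}
\dim\Hom(B,I)\leq\chi(B,I)+D_1\leq\tfrac2{\sqrt3}\,|B|\,m(I)\sin(\pi t)+D_1 .
\end{equation}
If $t<0$ and $|t|\,|B|>D_1$, the right hand side is negative, which proves (i). If $t\geq 0$, we have shown that $\Hom(B,F)$ is covered by the images of spaces $\Hom(B,I)$ satisfying (\ref{eq_homI}). The pairs $(I,I\rightarrow F)$ depend on a bounded number of parameters, and (ii) follows.
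\end{proof}

\begin{proposition}\label{prop_van} Let $\mathcal F$ be a bounded set and $\eps>0$. For $B$ large and general, of phase $b$, for all $F\in\mathcal F$ and $i\in\{1,2\}$, we have:
$$\begin{array}{lll}
\Hom(B,F)=0&\text{if}&\phi^+(F)\leq b+\frac13-\eps,\\[2pt]
\Ext^i(B,F)=0&\text{if}&\phi^-(F)\geq b+\frac43-i+\eps,\\[2pt]
\Ext^i(F,B)=0&\text{if}&\phi^+(F)\leq b-\frac43+i-\eps.
\end{array}$$
\end{proposition}
\begin{proof} The first line is Lemma \ref{lem_bound} (i). The third follows from it, because $\Ext^i(F,B)$ is dual to $\Hom(B,SF[-i])$. The second is the mirror of the third.
\end{proof}

\subsection{General morphisms}
We now control the fiber of a general morphism from a large general object to a given one.

\begin{proposition}\label{prop_map} Let $\mathcal F$ be a bounded set and $0<\eps,\delta\leq\frac13$. Let $B$ be large and general, of phase $b$, and let $F\in\mathcal F$ satisfy $\phi^-(F)\geq b+\frac13+\eps$. For a general morphism $f:B\rightarrow F$, the triangle $K\rightarrow B\rightarrow F$ has the following properties:\\
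\indent (i) $\phi^-(K)>b-\delta$ and $\phi^+(K)\leq\max(b,\phi^+(F)-1)$;\\
\indent (ii) $\Ext^2(F',K)=0$ for all $F'\in\mathcal F$ with $\phi^+(F')\leq b+\frac23-\eps$.
\end{proposition}
The proof uses the following lemma, in which we keep the same notation.

\begin{lemme}\label{lem_inj} Let $\mathcal C$ be a bounded set. For $B$ large and general and $f$ general, the map $f^*:\Hom(F,C)\rightarrow\Hom(B,C)$ is injective for all $C\in\mathcal C$ with $\phi^+(C)\leq b+\frac43-\eps$.
\end{lemme}
\begin{proof} The pairs $(C,g)$, where $g:F\rightarrow C$ is nonzero, depend on a bounded number of parameters. So it suffices to show that the rank of $g_*:\Hom(B,F)\rightarrow\Hom(B,C)$ tends uniformly to infinity with $|B|$.

Let $0<t\leq\eps/2$, to be chosen below, and put $a=b+\frac13+t$. Take cohomology objects with respect to the heart formed by the objects with phases in $[a,a+1)$. As $\phi^-(F)\geq a$ and $\phi^+(C)<a+1$, the morphism $g$ factors as
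$$F\rightarrow H^0(F)\twoheadrightarrow I\hookrightarrow H^0(C)\rightarrow C,$$
with $I\neq0$. The fiber $F_1$ of $F\rightarrow I$ has phases $\geq a$, and the fiber $C_1$ of $I\rightarrow C$ has phases $<a$. The phases of $I$ lie in $[b+\frac13+\eps,b+\frac43-\eps]$, so that
$$m(I)\sin(\pi\eps/2)\leq\mathrm{Im}\big(e^{-i\pi a}Z(I)\big)\leq\mathrm{Im}\big(e^{-i\pi a}Z(H^0(F))\big)\leq m(F).$$
Hence $I$, $F_1$ and $C_1$ lie in a bounded set independent of $t$ and $b$. Let $D$ be the constant attached to this set by Lemma \ref{lem_bound}, and choose $t$ such that $Dt\leq\frac12\sin\pi\eps$.

For $B$ large and general, $\Ext^1(B,F_1)=0$ by Proposition \ref{prop_van}, so $\Hom(B,F)\rightarrow\Hom(B,I)$ is surjective. By (\ref{eq_phase}) and (\ref{eq_chi}), $\dim\Hom(B,I)\geq\chi(B,I)\geq|B|\sin\pi\eps$. The kernel of $\Hom(B,I)\rightarrow\Hom(B,C)$ is a quotient of $\Hom(B,C_1)$, whose dimension is at most $D(t|B|+1)$. So the rank of $g_*$ is at least $\frac12|B|\sin\pi\eps-D$.
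\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_map}] Put $Q=K[1]$, so that we have a triangle $F\rightarrow Q\rightarrow B[1]$. If $C$ is as in Lemma \ref{lem_inj} and $\Hom(B[1],C)=0$, then $\Hom(Q,C)=0$.

(i) The upper bound follows from the triangle, which also gives $\phi^-(Q)\geq b+\frac13$. Let $Q\rightarrow C$ be the part of the Harder--Narasimhan filtration of $Q$ with phases $\leq b+1-\delta$. In the heart formed by the objects with phases in $(b,b+1]$, the sequence $H^0(F)\rightarrow H^0(Q)\rightarrow B[1]$ is exact and $C$ is a quotient of $H^0(Q)$. The function $\mathrm{Im}(e^{-i\pi b}Z)$ is nonnegative on this heart and vanishes on $B[1]$. It follows that $m(C)\sin\pi\delta\leq m(F)$, so $C$ lies in a bounded set depending only on $\mathcal F$ and $\delta$. As $\Hom(B[1],C)=0$, we get $\Hom(Q,C)=0$, that is $C=0$.

(ii) The group $\Ext^2(F',K)$ is dual to $\Hom(Q,C)$, where $C=SF'[-1]$. We have $\phi^+(C)\leq b+\frac43-\eps$, and $\Hom(B[1],C)=0$ by Proposition \ref{prop_van}. So this group vanishes.
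\end{proof}

\begin{corollaire}\label{cor_hecke} Let $\mathcal F$ be a bounded set and $\eps>0$. Let $v$ be a class of phase $a$ with $|v|$ large enough, and let $P\in\mathcal F$ have phases in $[a+\frac13+\eps,a+\frac23-\eps]$. Then a general $E\in\M(v)$ satisfies $\Ext^i(P,E)=0$ for $i\neq1$. Moreover, the extensions
$$E\rightarrow E'\rightarrow P$$
define a dominant rational map from the vector bundle with fibers $\Ext^1(P,E)$ to $\M(v+[P])$.
\end{corollaire}
\begin{proof} The vanishing follows from (\ref{eq_phase}) and Proposition \ref{prop_van}. For $|v|$ large, the phase $b$ of $v+[P]$ is within $\eps/2$ of $a$. Let $\mathfrak U$ be the stack of the objects $K$ of class $v$ with phases in $(b-\frac16,b+\frac16)$ such that $\Ext^i(P,K)=0$ for $i\neq1$. By Lemma \ref{lem_dense}, it is irreducible and $\mathfrak U\cap\M(v)$ is dense in it. The groups $\Ext^1(P,K)$ form a vector bundle over $\mathfrak U$. By Proposition \ref{prop_map}, applied with $F=F'=P$, a general $B\in\M(v+[P])$ is an extension of $P$ by some $K\in\mathfrak U$. So this irreducible bundle dominates $\M(v+[P])$.
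\end{proof}

\section{The lifting theorem}
Let $Y$ be a variety, $T\subset Y$ an irreducible subvariety, $A$ the local ring of $Y$ at the generic point of $T$ and $\kappa=\C(T)$ its residue field. We denote $\D_A$ and $\D_\kappa$ the right orthogonals of $\mathcal O,\mathcal O(1)$ in the categories of perfect complexes on $X_A$ and $X_\kappa$. An object of $\D_\kappa$ is \emph{liftable} if it is isomorphic to the restriction of an object of $\D_A$, and \emph{constant} if it comes from $\D$. Constant objects are liftable.

\begin{lemme}\label{lem_cone} Let $U\rightarrow V\rightarrow W$ be a triangle in $\D_\kappa$.\\
\indent (i) If $U,V$ are liftable and $\Ext^1(U,V)=0$, then $W$ is liftable.\\
\indent (ii) If $V,W$ are liftable and $\Ext^1(V,W)=0$, then $U$ is liftable.\\
\indent (iii) If $U,W$ are liftable and $\Ext^2(W,U)=0$, then $V$ is liftable.
\end{lemme}
\begin{proof} The three statements differ by a rotation of the triangle. For (i), let $\widetilde U,\widetilde V$ be liftings. Represent $R\Hom(\widetilde U,\widetilde V)$ by a minimal complex of finite free $A$-modules. Its reduction computes $R\Hom(U,V)$, so its term of degree $1$ is zero. Hence $\Hom(\widetilde U,\widetilde V)\rightarrow\Hom(U,V)$ is surjective. We lift the morphism $U\rightarrow V$ and take its cone.
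\end{proof}

An object $F\in\D_\kappa$ spreads out to a family $(F_t)$ over a dense open subset of $T$, and we define $\phi^\pm(F)$ to be $\phi^\pm(F_t)$ for general $t$. By semicontinuity, the vanishings given by (\ref{eq_phase}) hold in $\D_\kappa$. \emph{Propositions \ref{prop_van} and \ref{prop_map} also hold for a finite set $\mathcal F$ of objects of $\D_\kappa$, with $B$ constant and $f$ a suitable morphism defined over $\kappa$.} Indeed, apply them to the fibers at a general closed point $t$. As $\Ext^1(B,F_t)=0$, the argument of Lemma \ref{lem_cone} extends $f_t:B\rightarrow F_t$ to a neighborhood of $t$. The upper bound on $\phi^+(K)$ is formal, and the other conclusions are open conditions.

From now on we put $\eta=\frac1{20}$, and we call \emph{narrow} an object whose phases lie in $(-\eta,\eta)$. By (\ref{eq_phase}), $\Ext^2$ vanishes between narrow objects. The results of the first section will be used with $\eps=\frac1{100}$.

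\subsection{Lifting up to a constant summand}
An iterated extension of liftable objects need not be liftable, because of the groups $\Ext^2$. The next lemma moves the phases of the factors towards $0$.

\begin{lemme}\label{lem_sweep} Let $F\in\D_\kappa$ be narrow, and assume that it is an iterated extension of liftable objects $C_1,\dots,C_r$. There is a triangle $F\rightarrow F'\rightarrow G$ of narrow objects, where $G$ is liftable and $F'$ is an iterated extension of liftable objects $C'_1,\dots,C'_r$ such that
$$\phi^-(C'_j)>-\eta,\qquad\phi^+(C_j')\leq\max(\eta/2,\phi^+(C_j)).$$
\end{lemme}
\begin{proof} We construct, by descending induction on $n\geq0$, triangles $F\rightarrow F^n\rightarrow G^n$ such that:
\begin{itemize}
\item $F^n$ is an iterated extension of liftable objects $C_j^n$, with $\phi^-(C^n_j)>-\frac n2-\eta$ and $\phi^+(C_j^n)\leq\max(\eta/2,\phi^+(C_j))$;
\item $G^n$ is liftable and $\phi^+(G^n)<\eta$.
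\end{itemize}
For $n$ large, take $F^n=F$ and $G^n=0$.

Suppose the triangle constructed for some $n\geq1$. Let $B$ be a large general constant object, with phase $b$ such that $|b+\frac{n+1}2|<\frac\eta2$. Then $\phi^-(C^n_j)>b+\frac25$, so $\Ext^1(B,C_j^n)=0$ for all $j$. Choose $f_j:B\rightarrow C_j^n$ as in Proposition \ref{prop_map}, with $\delta=\eta/2$, and let $C_j^{n-1}$ be its cone. It is liftable by Lemma \ref{lem_cone} (i). Its phases satisfy the required bounds, because $b+1-\frac\eta2>-\frac{n-1}2-\eta$ and $b+1<\frac\eta2$.

As the groups $\Ext^1(B,C_i^n)$ vanish, $f_j$ lifts to the $j$-th step of the filtration of $F^n$. We obtain a morphism $B^{\oplus r}\rightarrow F^n$. By the octahedral axiom, its cone $F^{n-1}$ is an iterated extension of the $C_j^{n-1}$, and the cone $G^{n-1}$ of $F\rightarrow F^{n-1}$ fits in a triangle
$$B^{\oplus r}\rightarrow G^n\rightarrow G^{n-1}.$$
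So $\phi^+(G^{n-1})<\eta$. We have $\Ext^1(B,F^n)=0$, and $\Ext^2(B,F)=0$ by (\ref{eq_phase}). Hence $\Ext^1(B,G^n)=0$, and $G^{n-1}$ is liftable. This completes the induction.

Put $F'=F^0$ and $G=G^0$. The triangle $F'\rightarrow G\rightarrow F[1]$ shows that $\phi^-(G)>-\eta$. So $G$ is narrow, and then so is $F'$.
\end{proof}

\begin{lemme}\label{lem_summand} Let $U\rightarrow F\rightarrow V$ be a triangle of narrow objects of $\D_\kappa$, with $F$ liftable. If $V$ (resp. $U$) is liftable, then $U\oplus B$ (resp. $V\oplus B$) is liftable for $B$ a large and general narrow constant object.
\end{lemme}
\begin{proof} The two statements are mirrors of each other, so we assume that $V$ is liftable. Let $B'$ be a large general constant object with phase within $\eta$ of $-\frac12$. By Proposition \ref{prop_van}, $\Ext^1(B',U)=\Ext^1(B',V)=0$. By Proposition \ref{prop_map} (ii), there is a triangle $K\rightarrow B'\rightarrow V$ with $\Ext^2(F,K)=0$. The object $K$ is liftable by Lemma \ref{lem_cone} (ii). The homotopy fiber product $W$ of $F$ and $B'$ over $V$ fits in triangles
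$$K\rightarrow W\rightarrow F,\qquad U\rightarrow W\rightarrow B'.$$
The first one shows that $W$ is liftable, and the second one splits. So $U\oplus B'$ is liftable.

Now let $B$ be constant, narrow, large and general. The mirror of Proposition \ref{prop_map} (ii) gives a triangle of constant objects $B'\rightarrow B\rightarrow P$ with $\Ext^2(P,U\oplus B')=0$. We conclude by applying Lemma \ref{lem_cone} (iii) to $U\oplus B'\rightarrow U\oplus B\rightarrow P$.
\end{proof}

\begin{proposition}\label{prop_stable} Let $E\in\D_\kappa$ be narrow, and assume that its class in $K_0(X_\kappa)$ is the restriction of the class of a perfect complex on $X_A$. Then $E\oplus B_1\oplus B_2$ is liftable, where $B_1$, and then $B_2$, are large and general narrow constant objects.
\end{proposition}
\begin{proof} The iterated extensions of liftable objects form a strictly full triangulated subcategory $\mathcal T\subset\D_\kappa$. It contains the projection of $\bigoplus_{i=0}^3\mathcal O_{X_\kappa}(i)$, which is a classical generator of $\D_\kappa$. So $\mathcal T$ is dense: every object of $\D_\kappa$ is a direct summand of an object of $\mathcal T$. Thomason's theorem (\cite[Theorem 2.1]{Thomason}) states that an object belongs to a dense strictly full triangulated subcategory $\mathcal T$ as soon as its class belongs to the image of $K_0(\mathcal T)$. Projecting to $\D_A$ the perfect complex of the statement, we see that this applies to $E$. Thus $E\in\mathcal T$.

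Apply Lemma \ref{lem_sweep} to $E$, and then its mirror to the result. We get triangles of narrow objects
$$E\rightarrow E'\rightarrow G,\qquad G'\rightarrow E''\rightarrow E',$$
where $G,G'$ are liftable and $E''$ is an iterated extension of \emph{narrow} liftable objects. By Lemma \ref{lem_cone} (iii), $E''$ is liftable. Lemma \ref{lem_summand}, applied to the second triangle, shows that $E'\oplus B_1$ is liftable. Applied to $E\oplus B_1\rightarrow E'\oplus B_1\rightarrow G$, it shows that $E\oplus B_1\oplus B_2$ is liftable.
\end{proof}

\subsection{Cancellation of the constant summand}
The summand given by Proposition \ref{prop_stable} may be much larger than $E$. We enlarge $E$ by a sequence of small reversible modifications, keeping the summand fixed, until the summand becomes small in comparison.

\begin{proof}[Proof of Theorem \ref{thm_lift}] Adding a real constant to all the phases, we assume that $v$ has phase $0$.

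\textit{Step $1$: Choice of the classes.} There is a constant $R_0$, independent of $v$, and primitive classes $p_+,p_-$ with $3\leq|p_\pm|\leq R_0$, whose phases lie in $(\frac25,\frac9{20})$ and $(-\frac9{20},-\frac25)$ respectively. Put $v_0=v$ and $v_{i+1}=v_i+p_i$, where $p_i=p_+$ if $\mathrm{Im}\,Z(v_i)\leq0$ and $p_i=p_-$ otherwise. Then $|\mathrm{Im}\,Z(v_i)|\leq R_0$, while $\mathrm{Re}\,Z(v_i)$ increases from $|v|$ to infinity.

Up to shift, the semistable objects of class $p_\pm$ lie in a bounded set independent of $v$. So, if $|v|$ exceeds a constant depending only on $X$, the phases of all the $v_i$ lie in $(-\eta,\eta)$, and Proposition \ref{prop_van}, Corollary \ref{cor_hecke} and its mirror apply to all the $v_i$ and to this set. In particular, there are dense open substacks $\mathfrak U_i\subset\M(v_i)$ consisting of stable objects $F$ such that, for all $P_\pm\in\M(p_\pm)$,
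\begin{gather}
\Ext^2(P_+,F)=\Ext^2(F,P_-)=0,\label{eq_up}\\
\Ext^1(F,P_+)=\Ext^1(P_-,F)=0.\label{eq_down}
\end{gather}
Given $P_i\in\M(p_i)$, a \emph{modification} of $E_i\in\mathfrak U_i$ by $P_i$ is an object $E_{i+1}$ fitting in a triangle
\begin{equation}\label{eq_modif}
E_i\rightarrow E_{i+1}\rightarrow P_i\ \ \text{if }p_i=p_+,\qquad P_i\rightarrow E_{i+1}\rightarrow E_i\ \ \text{if }p_i=p_- .
\end{equation}
The modifications form a vector bundle over $\mathfrak U_i\times\M(p_i)$. For each $P_i$, those by $P_i$ dominate $\M(v_{i+1})$.

\textit{Step $2$: Definition of $J_v$.} Let $\mathfrak Z$ be this vector bundle for $i=0$. It dominates $\M(v_1)\times\M(p_0)$. Up to a fixed translation, $\Phi(E_0)=\Phi(E_1)-\Phi(P_0)$, and $\Phi:M(p_0)\rightarrow J$ is surjective by Theorem \ref{thm_llpz} (i). So the rational map
$$\mathfrak Z\dashrightarrow\M(v_1)\times J$$
given by $(E_1,\Phi(E_0))$ is dominant. It is a smooth morphism on a dense open substack $\mathfrak Z^\circ$, whose image in $M(v)$ is a dense open subset $M^\circ$. We choose $J_v$ such that $M^\circ\cap M(v,c)$ is dense in $M(v,c)$ for all $c\in J_v$.

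Let $N$ be a component of such a fiber. The fiber of $\mathfrak Z^\circ$ over $c$ is smooth over $\M(v_1)$, and has a non-empty open part lying over $N$. Therefore, for every dense open substack $\mathfrak V_1\subset\M(v_1)$, we can find an object $P_0\in\M(p_0)(\C)$ such that some point of $N$ has a modification by $P_0$ in $\mathfrak V_1$. By openness, the same is then true for the generic point of $N$.

\textit{Step $3$: Choice of the modifications.} Let $E\in\D_\kappa$ be as in the theorem, lying over the generic point of $N$. By Proposition \ref{prop_stable}, $E\oplus B$ is liftable for a narrow constant object $B=B_1\oplus B_2$. By Proposition \ref{prop_van}, we may assume that $B$ satisfies (\ref{eq_up}).

Let $P'$ be a large general constant object with phase within $\eta/2$ of $\frac12$. By Proposition \ref{prop_van} and the mirror of Proposition \ref{prop_map}, there is a triangle of constant objects $B\rightarrow P'\rightarrow P''$, where $P''$ has phases in $(\frac12-\eta,\frac12+\eta)$ and
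\begin{equation}\label{eq_B}
\Ext^1(B,P')=0,\qquad\Ext^2(P'',B)=0.
\end{equation}
Now choose $k\geq1$ so large that $v_k+[P'']$ has phase in $(-\eta,\eta)$, and that the results of the first section apply to the classes $v_k$, $v_k+[P'']$ and to the set $\{P',P''\}$. By Proposition \ref{prop_van} and Corollary \ref{cor_hecke}, there is a dense open substack $\mathfrak V_k\subset\mathfrak U_k$ such that, for $E_k\in\mathfrak V_k$ and a general extension $E_k\rightarrow E'\rightarrow P''$,
\begin{equation}\label{eq_Ek}
\Ext^1(E',P')=0,\qquad\Ext^2(P'',E_k)=0.
\end{equation}

Fix $P_i\in\M(p_i)(\C)$ for $1\leq i<k$. For these $i$, by descending induction, let $\mathfrak V_i\subset\mathfrak U_i$ be the dense open substack of the objects having a modification by $P_i$ in $\mathfrak V_{i+1}$. Finally choose $P_0$ as in Step $2$. A non-empty open subset of an affine space over $\kappa$ has a $\kappa$-point. We can thus construct in $\D_\kappa$ successive modifications $E=E_0,E_1,\dots,E_k$ with $E_i\in\mathfrak U_i(\kappa)$, and an extension $E'$ satisfying (\ref{eq_Ek}).

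\textit{Step $4$: Lifting.} The object $E_0\oplus B$ is liftable. Add $B$ to the terms $E_i$ and $E_{i+1}$ of (\ref{eq_modif}). By (\ref{eq_up}) and Lemma \ref{lem_cone} (iii), we find by induction that $E_k\oplus B$ is liftable.

Let $W$ be the homotopy fiber product of $E'$ and $P'$ over $P''$. It fits in three triangles
$$E_k\oplus B\rightarrow W\rightarrow P'',\qquad B\rightarrow W\rightarrow E',\qquad E_k\rightarrow W\rightarrow P'.$$
By (\ref{eq_B}) and (\ref{eq_Ek}), the first one shows that $W$ is liftable, and the second one that $\Ext^1(W,P')=0$. By the third one and Lemma \ref{lem_cone} (ii), $E_k$ is liftable.

We now go back through the triangles (\ref{eq_modif}). By (\ref{eq_down}) and Lemma \ref{lem_cone} (i), (ii), if $E_{i+1}$ is liftable then so is $E_i$. Hence $E$ is liftable. A lifting spreads out to a neighborhood of the generic point of $T$ in $Y$, and after shrinking this neighborhood all its fibers are stable.
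\end{proof}

\section{Application of the lifting theorem}
\subsection{Zero-cycles and $K_0$}
To use Theorem \ref{thm_lift}, we have to compare $K_0$ and $\CH_0$ over extensions of $\C$. The following is a standard consequence of the Merkurjev--Suslin theorem.

\begin{lemme}\label{lem_K} For any field $L\supset\C$, the maps $\CH^2(X_L)\rightarrow\CH^2(X_{\overline L})$ and $\CH_0(X_L)\rightarrow K_0(X_L)$ are injective.
\end{lemme}
\begin{proof} For each $n>0$, there is an exact sequence (\cite{Suslin})
$$0\rightarrow H^1(X_L,\mathcal K_2)/n\rightarrow NH^3_{\acute et}(X_L,\mathbb Z/n)\rightarrow\CH^2(X_L)[n]\rightarrow0,$$
where $NH^3$ denotes the classes vanishing at the generic point. The group $\CH^2(X)[n]=J[n]$ has the same order as $H^3(X,\mathbb Z/n)$. So for $L=\C$ the sequence gives an isomorphism $H^3(X,\mathbb Z/n)\simeq\CH^2(X)[n]$. In general, denoting $h$ the hyperplane class, we have
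$$H^3_{\acute et}(X_L,\mathbb Z/n)=H^3(L,\mathbb Z/n)\oplus H^1(L,\mathbb Z/n)\cdot h\oplus H^3(X,\mathbb Z/n).$$
As $X$ has a rational point, $NH^3$ is the sum of the last two terms. The middle one is the image of $L^*\cdot h\subset H^1(X_L,\mathcal K_2)$. Since $\CH^2(X)$ injects into $\CH^2(X_{\overline L})$, we conclude that $\CH^2(X_L)[n]=\CH^2(X)[n]$, and that $L^*\cdot h$ generates $H^1(X_L,\mathcal K_2)/n$. The first assertion follows, because the kernel in question is a torsion group.

The kernel of $\CH_0(X_L)\rightarrow K_0(X_L)$ is killed by $2$, as one sees by applying $c_3$. It is given by the differentials of the Brown--Gersten--Quillen spectral sequence starting from $H^1(X_L,\mathcal K_2)$ and from $H^0(X_L,\mathcal K_1)=L^*$. These vanish on $L^*\cdot h$ and on $L^*$, which come from $K_1(X_L)$, and on multiples of $2$. So they are zero.
\end{proof}

\begin{lemme}\label{lem_z} Let $E$ be a family of stable objects of class $v$ over a variety $T$, on which $\Phi$ is constant, and let $\kappa=\C(T)$. For $t\in T(\C)$, the difference $[E]-[E_t]\in K_0(X_\kappa)$ is the class of a $0$-cycle $z$ of degree $0$.
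\end{lemme}
\begin{proof} The difference has rank $0$ and trivial determinant. Its second Chern class vanishes on every closed fiber of $X\times T\rightarrow T$, since $\CH^2(X)_{hom}=J$. It vanishes therefore in $\CH^2(X_{\overline\kappa})$, hence in $\CH^2(X_\kappa)$ by Lemma \ref{lem_K}. The rank, $c_1$ and $c_2$ are injective on the first three graded pieces of the filtration of $K_0$ by codimension of support. So the difference is the class of a $0$-cycle, whose degree is $\chi(X_\kappa,E)-\chi(X,E_t)=0$.
\end{proof}

\subsection{Construction of the retractions}
Unirationality, retract rationality, the existence of a decomposition of the diagonal, and the property of being a retract of some $\mathrm{Sym}^mX\times\mathbb P^n$ are stable birational invariants. By Theorem \ref{thm_llpz} (ii), each assertion about primitive classes has thus to be proved for only one primitive class, which we may take as large as we want. As $\chi$ is unimodular, $M(v)$ carries a universal family when $v$ is primitive.

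\begin{proof}[Proof of Theorem \ref{thm_unirat}] Let $v$ be large and let $N$ be a component of $M(v,c)$, with $c\in J_v$. Choose a variety $T$ carrying a family $E$ such that $T\rightarrow N$ is dominant and generically finite. As $\CH_0(X_{\overline\kappa})=\mathbb Z$, we may replace $T$ by a generically finite cover so that the cycle $z$ of Lemma \ref{lem_z} is rationally trivial. Shrink $T$ and embed it in $Y=\mathbb P^n$. The class of $E$ is constant, so Theorem \ref{thm_lift} extends $T\rightarrow N$ to a rational map $\mathbb P^n\dashrightarrow M(v)$ defined at the generic point of $T$. Its composition with $\Phi$ is constant, because $J$ is an abelian variety. So it is a dominant map to $N$, and $N$ is unirational.

Assume now that $v$ is primitive, and take for $T$ a dense open subset of $N=M(v,c)\subset\mathbb P^n$. The cycles of degree $0$ in $\CH_0(X_\kappa)$ are killed by $2$. So, modulo constant cycles, $z$ is rationally equivalent to a sum $z'$ of distinct closed points, of total degree $m$. Let $Y_0\subset\mathrm{Sym}^mX$ be the open subset of reduced cycles. After shrinking $T$, the cycle $z'$ defines a morphism $T\rightarrow Y_0$, whose graph embeds $T$ in $Y=Y_0\times\mathbb P^n$. Up to a constant class, $[E]$ is the restriction of the class of the universal subscheme of $X\times Y$. Theorem \ref{thm_lift} gives a rational map $Y\dashrightarrow M(v)$ extending the inclusion of $T$. As $Y$ is unirational, this map takes its values in $N$, and it is the desired retraction.
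\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}] The equivalence (i)$\Leftrightarrow$(ii) is proved in \cite{Voisin}, and (iii)$\Rightarrow$(iv) was recalled in the introduction.

(ii)$\Rightarrow$(iii). Let $v$ be primitive and large, $c\in J_v$ general, $T=M(v,c)\subset Y=\mathbb P^n$, and let $E$ be the universal family. By assumption $\CH_0(X_\kappa)=\mathbb Z$, so the class of $E$ in $K_0(X_\kappa)$ is constant by Lemma \ref{lem_z}. Theorem \ref{thm_lift} provides a rational map $\mathbb P^n\dashrightarrow M(v)$ which is defined and equal to the identity on a dense open subset of $M(v,c)$. It takes its values in $M(v,c)$, which is therefore retract rational.

(iv)$\Rightarrow$(ii). Let $L=\C(X)$, let $x\in X(L)$ be the generic point, and let $F\in\D_L$ be the projection of $\mathcal O_x$. The class $[F]-[\mathcal O_x]$ is constant. This remains true if we replace $F$ by the cone of a morphism $B\rightarrow F$ with $B$ constant. Do this with $B$ large and general, of phase $b$ close to $\phi^-(F)-\frac25$, and with the morphism given by Proposition \ref{prop_map}, for $\delta=\eta$. Then $\phi^-(F)$ increases by more than $\frac12$, and the new phases lie in $(b+1-\eta,\max(b+1,\phi^+(F))]$. After finitely many steps, the phases of $F$ lie in an interval of length $\eta$.

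Choose a large primitive class $v$, of phase $a$, such that this interval is contained in $(a+\frac25,a+\frac35)$. Let $t\in X(\C)$ be general. By Corollary \ref{cor_hecke} and Proposition \ref{prop_van}, there is a triangle
$$K_t\rightarrow B\rightarrow F_t,$$
where $K_t$ is a general point of $M(v)$ and $\Ext^1(B,F_t)=0$. The morphism $B\rightarrow F_t$ extends to a neighborhood of $t$, and its fiber $K$ defines a rational map $X\dashrightarrow M(v)$. As $X$ is unirational, this map takes its values in the general fiber $N=M(v,\Phi(K_t))$.

By (iv), the two $L$-points $K$ and $K_t$ of $N$ are rationally equivalent, so they have the same class in $K_0(N_L)$. Applying the universal family, we get $[K]=[K_t]$ in $K_0(X_L)$. By construction, $[K]-[K_t]=[\mathcal O_t]-[\mathcal O_x]$. Lemma \ref{lem_K} then gives $x=t$ in $\CH_0(X_L)$, which is a decomposition of the diagonal of $X$.
\end{proof}

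\begin{thebibliography}{99}
\bibitem{BLMNPS} A. Bayer, M. Lahoz, E. Macr\`i, H. Nuer, A. Perry, P. Stellari, \emph{Stability conditions in families}, Publ. Math. IH\'ES 133 (2021).
\bibitem{BLMS} A. Bayer, M. Lahoz, E. Macr\`i, P. Stellari, \emph{Stability conditions on Kuznetsov components}, Ann. Sci. \'Ec. Norm. Sup\'er. 56 (2023).
\bibitem{BMMS} M. Bernardara, E. Macr\`i, S. Mehrotra, P. Stellari, \emph{A categorical invariant for cubic threefolds}, Adv. Math. 229 (2012).
\bibitem{CG} H. Clemens, P. Griffiths, \emph{The intermediate Jacobian of the cubic threefold}, Ann. of Math. 95 (1972).
\bibitem{CTP} J.-L. Colliot-Th\'el\`ene, A. Pirutka, \emph{Hypersurfaces quartiques de dimension 3: non-rationalit\'e stable}, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016).
\bibitem{CB} W. Crawley-Boevey, \emph{On homomorphisms from a fixed representation to a general representation of a quiver}, Trans. Amer. Math. Soc. 348 (1996).
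\bibitem{EGFS} P. Engel, O. de Gaay Fortman, S. Schreieder, \emph{Matroids and the integral Hodge conjecture for abelian varieties}, arXiv:2507.15704.
\bibitem{FP} S. Feyzbakhsh, L. Pertusi, \emph{Serre-invariant stability conditions and Ulrich bundles on cubic threefolds}, arXiv:2109.13549.
\bibitem{IM} A. Iliev, D. Markushevich, \emph{The Abel--Jacobi map for a cubic threefold and periods of Fano threefolds of degree 14}, Doc. Math. 5 (2000).
\bibitem{KS} A. King, A. Schofield, \emph{Rationality of moduli of vector bundles on curves}, Indag. Math. 10 (1999).
\bibitem{Kuz} A. Kuznetsov, \emph{Derived categories of cubic and $V_{14}$ threefolds}, Proc. Steklov Inst. Math. 246 (2004).
\bibitem{LLPZ} C. Li, Y. Lin, L. Pertusi, X. Zhao, \emph{Higher dimensional moduli spaces on Kuznetsov components of Fano threefolds}, arXiv:2406.09124.
\bibitem{Mboro} R. Mboro, \emph{Remarks on the $\mathrm{CH}_2$ of cubic hypersurfaces}, arXiv:1701.04488.
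\bibitem{Pertusi} L. Pertusi, \emph{Noncommutative varieties and stability conditions: an overview}, arXiv:2602.24016.
\bibitem{PY} L. Pertusi, S. Yang, \emph{Some remarks on Fano threefolds of index two and stability conditions}, Int. Math. Res. Not. (2022).
\bibitem{Saltman} D. Saltman, \emph{Retract rational fields and cyclic Galois extensions}, Israel J. Math. 47 (1984).
\bibitem{Schofield} A. Schofield, \emph{General representations of quivers}, Proc. London Math. Soc. 65 (1992).
\bibitem{Suslin} A. Suslin, \emph{Torsion in $K_2$ of fields}, $K$-Theory 1 (1987).
\bibitem{Thomason} R. Thomason, \emph{The classification of triangulated subcategories}, Compositio Math. 105 (1997).
\bibitem{TZ} Y. Tschinkel, Z. Zhang, \emph{Universal torsors over quartic del Pezzo surfaces and stable rationality}, arXiv:2608.20029.
\bibitem{Voisin} C. Voisin, \emph{On the universal $\mathrm{CH}_0$ group of cubic hypersurfaces}, J. Eur. Math. Soc. 19 (2017).
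\end{thebibliography}
\end{document}
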